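\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\Arch}{\mathrm{Arch}}
\newcommand{\bc}{\,|\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
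\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title[The archimedean height pairing of higher cycles]
{The archimedean height pairing of higher cycles is the height of a mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a canonical framed mixed Hodge structure for two properly intersecting refined higher cycles of complementary codimensions, whose cubical degrees may differ. We prove that its first height is the archimedean height pairing of Burgos Gil and Goswami. Such an identity was known for ordinary cycles and, under a genericity assumption, in degree one. We also compute the difference between this pairing and the first height of Burgos Gil, Goswami and Pearlstein, and show that in degree two neither of their heights computes the pairing. Finally, we prove that in degree two the pairing is not, in general, the height of any admissible variation of biextensions.
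\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
Let $X$ be a connected smooth projective complex variety of dimension $d$. Consider two disjoint homologically trivial cycles on $X$ whose codimensions add up to $d+1$. A theorem of Hain \cite{Hain} identifies their archimedean height pairing with an invariant of a mixed Hodge structure with three weights, a biextension.

Burgos Gil and Goswami \cite{BG} extended the analytic side of this identity to Bloch's higher cycles. Their pairing $\langle Z,W\rangle_{\Arch}$ is the integral of a star product of Green currents, and over a number field it is the archimedean component of a global height. It is defined for properly intersecting cycles $Z\in Z^p(X,n)_{00}$ and $W\in Z^q(X,m)_{00}$ with vanishing real regulators such that, for some integer $r$,
\begin{equation}\label{eq:numerical}
 n+m=2r,\qquad p+q=d+r+1.
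\end{equation}

The Hodge theoretic side has been developed by Burgos Gil, Goswami and Pearlstein. In \cite[Theorem A]{BGP1} they extend Hain's theorem to $n=m=1$, under a genericity assumption on the intersection. The Main Theorem of \cite{BGP2} provides a framed mixed Hodge structure $H_{Z,W}$ whenever $n=m$. This structure depends on a resolution of singularities, but its two heights $\Ht_1$ and $\Ht_2$ do not. Their comparison with $\langle Z,W\rangle_{\Arch}$ is raised in the introduction of \cite{BGP2} and left open.

One would like to have Hain's theorem in the whole range \eqref{eq:numerical}, with a canonical mixed Hodge structure and no genericity assumption. We prove this for $\Ht_1$. We also show that it fails in families for $\Ht_2$, and for both heights if only three weights are allowed.

\subsection*{Mixed Hodge structures and the archimedean pairing}
We call $(Z,W)$ a \emph{complementary pair} if $Z\in Z^p(X,n)_{00}$ and $W\in Z^q(X,m)_{00}$ are refined cycles that intersect properly and satisfy \eqref{eq:numerical}. We allow $n=0$ or $m=0$, and then ask the corresponding cycle to be homologous to zero. Nothing else is assumed about the regulators: the star product formula is extended to all complementary pairs in Definition \ref{def:arch}.

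\begin{mainthm}
Every complementary pair $(Z,W)$ determines a mixed Hodge structure $M_{Z,W}$ and morphisms
\[
 \phi_{Z,W}\colon \Q(0)\to \Gr^W_0M_{Z,W},\qquad
 \psi_{Z,W}\colon \Gr^W_{-2r-2}M_{Z,W}\to \Q(r+1)
\]
with the following properties.
\begin{enumerate}
\item They depend on no choices. Up to a twist, $M_{Z,W}$ is a quotient of a sum of cohomology groups of pairs of algebraic varieties.
\item There is a perfect pairing $M_{W,Z}\otimes M_{Z,W}\to\Q(r+1)$ under which $\psi_{Z,W}$ is the transpose of $\phi_{W,Z}$. Interchanging $Z$ and $W$ multiplies the pairing by $(-1)^{n+1}$.
\item $\Ht_1(M_{Z,W})=\langle Z,W\rangle_{\Arch}$.
\end{enumerate}
\end{mainthm}

The structure $M_{Z,W}$ has one summand $M_I$ for each subset $I$ of $r$ of the $2r$ cubical coordinates. The height of $M_I$ is $\langle Z,W\rangle_{\Arch}+\im\kappa_I$, where $\kappa_I$ is an explicit integral over $Z\cdot W$, given in \eqref{eq:kappa}. The numbers $\kappa_I$ add up to zero. The construction of \cite{BGP2} corresponds to a single summand, and this settles the comparison asked for there.

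\begin{introthm}\label{thm:A}
Let $n=m\ge1$ and $I=\{1,\dots,n\}$, and let $H_{Z,W}$ be the framed mixed Hodge structure of \cite{BGP2}. Then
\[
 (-1)^n\Ht_1(H_{Z,W})=\langle Z,W\rangle_{\Arch}+\im\kappa_I .
\]
The last term is zero if $n=1$. There is a refined cycle $Z\in Z^2(\P^1,2)_{00}$, with zero real regulator and intersecting itself properly, such that
\[
 \Ht_1(H_{Z,Z})=\Ht_2(H_{Z,Z})=0,\qquad \langle Z,Z\rangle_{\Arch}=-14\,\zeta(3)/\pi^3 .
\]
\end{introthm}

For $r\le1$ one has $\Ht_2=-\frac12\Ht_1$, so either height computes the pairing. For $r=2$ the use of $\Ht_1$, and of more than three weights, cannot be avoided. By a \emph{framed variation} we mean an admissible graded-polarizable variation of mixed Hodge structures that has an integral structure, together with a flat framing.

\begin{introthm}\label{thm:B}
There is an algebraic family $(Z_t,W_t)_{t\in T}$ of complementary pairs in $Z^2(\P^1,2)_{00}$, with zero real regulators and with $T$ smooth and irreducible, that has the following property. No framed variation on a dense Zariski open subset of $T$ has $\Ht_2$ equal to a non-zero constant multiple of $\langle Z_t,W_t\rangle_{\Arch}$. The same is true of $\Ht_1$ among framed variations with at most three weights.
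\end{introthm}

\subsection*{Main ingredients}
As in \cite{BGP2}, the framings come from the forms $\eta_Z$ and $\eta_W$ of \cite{BGP1}, multiplied by logarithmic differentials and lifted to relative cohomology by a dimension count. We perform the lifting with mixed Hodge modules on $X\times(\P^1)^{2r}$ itself. This removes the dependence on a resolution, and it allows the coordinates to be shared between the two framings in any balanced way.

The height is the imaginary part of a single-valued period in the sense of \cite{BD}. We compute it by Stokes' theorem on the product of $X\times(\P^1)^{2r}$ with a triangle. One side of the triangle gives the period, another gives the star product, the third gives zero, and the interior gives $\kappa_I$. Here we use the Thom--Whitney forms of \cite{BG} and Burgos' description of the star product by a partition of unity \cite{BuGreen}.

For Theorem \ref{thm:B} we find a sum of three archimedean pairings that is a non-zero cubic polynomial in logarithms. Andr\'e's normality theorem \cite{Andre} implies that such a function is never a second height. The search for a cubic term was suggested by a result of Goncharov and Zhao \cite{GZ}: the Grassmannian trilogarithm differs from its Lie-motivic version by a sum of triple products of logarithms.

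\subsection*{Layout}
Conventions and the archimedean pairing are recalled in \S\ref{sec:prelim}. In \S\ref{sec:rigid} we prove the property of $\Ht_2$ needed for Theorem \ref{thm:B}. The cohomology groups we use are introduced in \S\ref{sec:cohom} and described by differential forms in \S\ref{sec:forms}. The Main Theorem is proved in \S\ref{sec:main}, and Theorems \ref{thm:A} and \ref{thm:B} in \S\ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Framed mixed Hodge structures}
Mixed Hodge structures are rational. A Tate twist shifts the filtrations and leaves the rational vector space unchanged; the powers of $2\pi i$ will be built into the differential forms.

Let $M_\C=\bigoplus I^{a,b}$ be the Deligne bigrading of $M$, and let $\mathsf Y$ act on $I^{a,b}$ by $a+b$. The Lie algebra $\mathfrak l=\bigoplus_{a,b<0}I^{a,b}\End(M)$ is stable under conjugation. The Deligne splitting $\delta$ is its unique real element with $\overline{\mathsf Y}=\Ad(\exp(-2i\delta))\mathsf Y$ \cite[\S2]{CKS}. The bigrading and $\delta$ are compatible with morphisms, duals and tensor products, on which $\delta$ acts as a derivation.

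A \emph{Tate class of level $c$} is an element of $I^{c,c}$ whose image in $\Gr^W_{2c}M_\C$ is rational. Morphisms preserve Tate classes, and so do tensor products, with the levels adding. A pair of morphisms $(\phi,\psi)$ as in the Main Theorem is called a \emph{framing}. It amounts to Tate classes $e$ of level $0$ in $M$ and $e^\vee$ of level $r+1$ in $M^\vee$. The heights of \cite[\S2.3]{BGP2} are the real numbers
\[
 \Ht_1(M)=\im\langle e^\vee,\bar e\rangle,\qquad \Ht_2(M)=\langle e^\vee,\delta e\rangle .
\]
They are additive in direct sums and invariant under morphisms that respect the framings. It is shown there that $\bar e=\exp(-2i\delta)e$ and that each $\langle e^\vee,\delta^ke\rangle$ is real. Hence
\begin{equation}\label{eq:three}
 \Ht_2(M)=-\tfrac12\Ht_1(M)\quad\text{if $r\le1$ or $M$ has at most three weights.}
\end{equation}

\begin{lem}\label{lem:tate}
Let $f\colon M'\to M$ be a morphism whose kernel and cokernel have only Hodge types $(a,b)$ with $a,b<c$. Then $f$ is bijective on $F^c$. If $x\in F^cM'$ and $f(x)$ is a Tate class of level $c$, then so is $x$.
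\end{lem}
\begin{proof}
The map $f$ is bijective on $I^{a,b}$ for $a\ge c$, and on $\Gr^W_{2c}$.
\end{proof}

\subsection{Higher cycles and their Green forms}\label{sec:green}
Let $\square=\P^1\setminus\{1\}$. On $X\times(\P^1)^k$, with coordinates $t_1,\dots,t_k$, put
\[
 A_j=\{t_j=1\},\quad B_j=\{t_j\in\{0,\infty\}\},\quad A=\bigcup_jA_j,\quad B=\bigcup_jB_j,
\]
and $A_J=\bigcup_{j\in J}A_j$. The \emph{faces} of $U=X\times\square^k$ are the subvarieties obtained by setting some of the $t_j$, possibly none, equal to $0$ or $\infty$. A closed subset $T\subset U$ has \emph{size at most $h$} if $\dim(T\cap L)\le h-\codim L$ for every face $L$ that meets $T$.

A \emph{refined cycle} $Z\in Z^p(X,n)_{00}$ is a cycle of codimension $p$ on $X\times\square^n$ that meets all faces properly and whose intersection with each face of codimension one is the zero cycle. We assume $p\ge1$, since the cycles considered here vanish otherwise.

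By \cite[\S3]{BGP1}, a refined cycle has a rational class of type $(p,p)$ in $\rH^{2p}_{|Z|}(X\times\square^n,B)$. Its image in $\rH^{2p}(X\times\square^n,B)=\rH^{2p-n}(X)$ is zero, by weights if $n>0$ and by hypothesis if $n=0$. As $\rH^{2p-n-1}(X)$ has weight less than $2p$, the class lifts to a unique Tate class of level $p$,
\[
 \cl(Z)\in\rH^{2p-1}(X\times\square^n\setminus|Z|,B)_\C .
\]
Represent it by a closed form $\eta_Z\in F^p$ with logarithmic singularities whose pull-back to each $B_j$ is zero; see \cite[\S5.1]{BGP2}, where the form is $(2\pi i)^p$ times ours. The sign is such that $\eta_Z$ has \emph{residue} $Z$, meaning that
\begin{equation}\label{eq:res}
 \int d(\eta_Z\wedge\omega)=\int_Z\omega
\end{equation}
for every smooth form $\omega$ with compact support in $X\times\square^n$.

The class $\cl(Z)-\overline{\cl(Z)}$ comes from $\rH^{2p-1}(X\times\square^n,B)_\C$. Therefore
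\[
 \eta_Z-\bar\eta_Z=dg_Z+\theta_Z ,
\]
where $\theta_Z$ is a closed logarithmic form on $X\times\square^n$ and $g_Z$ is a logarithmic form on the complement of $|Z|$. Both pull back to zero on each $B_j$, and we take both purely imaginary. The real regulator of $Z$ vanishes exactly when $\cl(Z)$ is real, and then one can take $\theta_Z=0$ \cite[\S3]{BGP1}. With a parameter $s\in[0,1]$, put
\[
 G_Z(s)=s\eta_Z+(1-s)\bar\eta_Z+ds\wedge g_Z,\qquad \Theta_Z(s)=dG_Z(s)=ds\wedge\theta_Z .
\]

\subsection{The archimedean pairing}\label{sec:arch}
Let $(Z,W)$ be a complementary pair. Put $Y=X\times(\P^1)^{2r}$, $U=X\times\square^{2r}$ and $N=\dim Y=d+2r$. We pull back $Z$ and its forms using the first $n$ coordinates, and $W$ and its forms using the last $m$, without changing notation. Thus $|Z|$, $|W|$ and $S=|Z|\cap|W|$ are closed subsets of $U$. By proper intersection and \eqref{eq:numerical}, their sizes are at most
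\begin{equation}\label{eq:sizes}
 q+r-1,\qquad p+r-1,\qquad r-1
\end{equation}
respectively. Define
\[
 \ell_j=\frac1{2\pi i}\frac{dt_j}{t_j},\qquad \varphi_j=\frac{\log|t_j|^2}{2\pi i},\qquad
 \lambda_j(s)=s\ell_j+(1-s)\bar\ell_j+\varphi_j\,ds .
\]
Since $d\varphi_j=\ell_j-\bar\ell_j$, the form $\lambda_j(s)$ is closed. Put $\Lambda=\lambda_1(s)\wedge\dots\wedge\lambda_{2r}(s)$.

\begin{df}\label{def:arch}
The \emph{archimedean pairing} of $(Z,W)$ is
\[
 \langle Z,W\rangle_{\Arch}=\frac1i\left(\int_{Z\times[0,1]}G_W\wedge\Lambda+\int_{Y\times[0,1]}G_Z\wedge\Theta_W\wedge\Lambda\right).
\]
\end{df}

The integrals converge by Lemma \ref{lem:conv}. The integrands are invariant under conjugation combined with $s\mapsto1-s$, which reverses the orientation, so the pairing is real. It will follow from the Main Theorem that it does not depend on the chosen forms.

\begin{rmk}
For $\theta_Z=\theta_W=0$ this is the pairing of \cite{BG} and \cite[Definition A]{BGP1}, written as a real number. Indeed, put $s=(1+\varepsilon)/2$ with $\varepsilon\in[0,1]$. The products of the forms $-2\pi i\lambda_j$ become the Wang forms of the Thom--Whitney Deligne complex. The forms $(2\pi i)^pG_Z$ and $(2\pi i)^qG_W$ become Green forms with one non-zero component and with zero associated form. The integral of their star product is
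\[
 v=\pm(2\pi i)^{r+1}\int_{Z\times[1/2,1]}G_W\wedge\Lambda\ \in\ \C/(2\pi i)^{r+1}\R,
\]
with a sign that depends only on the degrees and on conventions. By the symmetry above, $\langle Z,W\rangle_{\Arch}=\pm2\im\big(v/(2\pi i)^{r+1}\big)$.
\end{rmk}

\section{The second height of a variation}\label{sec:rigid}

The second height is linear in $\delta$. The next result draws a global consequence from this. It is used only in \S\ref{sec:nogo}.

\begin{prop}\label{prop:rigid}
Let $T$ be a smooth connected complex variety, $\caV$ a framed variation on $T$, and $u_1,\dots,u_k$ units on $T$ that are multiplicatively independent modulo constants. Suppose that $P$ is a real polynomial with
\[
 \Ht_2(\caV_t)=P(\log|u_1(t)|,\dots,\log|u_k(t)|)\qquad(t\in T).
\]
Then $\deg P\le1$.
\end{prop}
\begin{proof}
Let $\caV_j$ be the Kummer extension of $\Z(0)$ by $\Z(1)$ with class $u_j$. Its second height is $\pm\log|u_j|/2\pi$. After rescaling the variables of $P$, the hypothesis reads
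\begin{equation}\label{eq:relation}
 \Ht_2(\caV)-P(\Ht_2(\caV_1),\dots,\Ht_2(\caV_k))=0 .
\end{equation}
Let $(M,W,F)$ be a very general fibre of $\caV\oplus\bigoplus_j\caV_j$. Let $\Gamma$ be the monodromy group, $\mathbf G$ its Zariski closure and $\mathfrak g$ the Lie algebra of $\mathbf G$. By \cite[\S5, Theorem 1]{Andre}, the identity component of $\mathbf G$ is normal in the Mumford--Tate group of $M$. Hence $\mathfrak g$ is a mixed Hodge substructure of $\End(M)$.

We first show that \eqref{eq:relation} holds for $(M,W,gF)$ whenever $g\in\mathbf G(\C)$ acts trivially on $\Gr^WM$. Let $\check D$ be the variety of filtrations of $M_\C$ that respect the direct sum and have the same graded Hodge numbers as $F$ on each summand. Let $O\subset\check D\times\check D$ be the Zariski open set of pairs $(F_1,F_2)$ that are opposed on each $\Gr^W_a$. Deligne's bigrading is defined for such pairs \cite[1.2.11]{Deligne}, and the associated grading $\mathsf Y(F_1,F_2)$ depends algebraically on the pair. So does the unique $\delta\in W_{-1}\End(M_\C)$ with
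\[
 \mathsf Y(F_2,F_1)=\Ad(\exp(-2i\delta))\mathsf Y(F_1,F_2).
\]
Since the framings are flat, there is a regular function $R$ on $O$ such that the left side of \eqref{eq:relation} is $R(F_t,\bar F_t)$, for $t$ in the universal cover $\tilde T$ of $T$.

The function $R(F_t,\bar F_{t'})$ is holomorphic in $(t,\bar t')$ on the complement of a proper analytic subset, which is connected. It vanishes on the diagonal, hence identically. Thus $R(gF,g'\bar F)=0$ for $g,g'\in\Gamma$, wherever it is defined. By density the same holds for $g,g'\in\mathbf G(\C)$. Taking $g'=\bar g$ proves the claim.

Now put $\mathfrak n=\mathfrak g_\C\cap\mathfrak l$. It is stable under conjugation. It is also stable under $\operatorname{ad}\delta$, which is the Deligne splitting of $\End(M)$. For real $\xi\in\mathfrak n$, the Campbell--Hausdorff formula gives
\[
 g_\xi\coloneqq\exp(i(\delta+\xi))\exp(-i\delta)\in\exp\mathfrak n .
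\]
The filtration $\hat F=\exp(-i\delta)F$ is split over $\R$, and $\exp\mathfrak l$ transports Deligne bigradings \cite[\S2.1]{BGP2}. So $g_\xi F=\exp(i(\delta+\xi))\hat F$ has Deligne splitting $\delta+\xi$. If $\hat e,\hat e^\vee$ are the Tate classes of one of the framings with respect to $\hat F$, the corresponding second height for $g_\xi F$ is $\langle\hat e^\vee,(\delta+\xi)\hat e\rangle$. This is an affine function of $\xi$.

The classes of the forms $d\log u_j$ are linearly independent in $\rH^1(T,\C)$. Hence the image of $\mathfrak g$ in the endomorphisms of the Kummer summands is $\Q(1)^k$. This surjection of mixed Hodge structures is surjective on $I^{-1,-1}$, so it maps the real points of $\mathfrak n$ onto $\R^k$. The second heights of the Kummer summands therefore define a surjective affine map from the real points of $\mathfrak n$ to $\R^k$. By \eqref{eq:relation} its composition with $P$ is affine. So $P$ is affine.
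\end{proof}

\section{Cohomological results}\label{sec:cohom}

We use the derived category of mixed Hodge modules \cite{Saito1}; all functors are derived. On the cohomology of a pair it gives the usual mixed Hodge structure \cite{Saito2}.

\subsection{Boundary conditions}
In this subsection $Y$ is any irreducible projective variety of dimension $N$, and $V\subset Y$ is a smooth dense open subset. A \emph{boundary condition} is a constructible subset $\Sigma\subset Y\setminus V$. We write $\Sigma^c$ for its complement in $Y\setminus V$.

By noetherian induction there is a chain of open sets $V=O_0\subset\dots\subset O_k=Y$ such that each $O_l\setminus O_{l-1}$ is either contained in $\Sigma$ or disjoint from it. Extend $\Q_V$ along the chain, using $j_!$ in the first case and $j_*$ in the second. Call the result $\caQ_{V,\Sigma}$, and put
\[
 \rH^*(V\bc\Sigma)=\rH^*(Y,\caQ_{V,\Sigma}).
\]
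For instance, $\rH^*(V\bc\emptyset)=\rH^*(V)$ and $\rH^*(V\bc Y\setminus V)=\rH^*_c(V)$.

\begin{lem}\label{lem:universal}
The stalks of $\caQ_{V,\Sigma}$ on $\Sigma$ are zero. If the stalks of $\caK$ on $\Sigma$ are zero, restriction gives a bijection
\[
 \Hom(\caK,\caQ_{V,\Sigma})\cong\Hom(\caK|_V,\Q_V).
\]
The same holds in the derived category of sheaves of $\C$-vector spaces.
\end{lem}
\begin{proof}
The first assertion is clear. For the second, go down the chain. At a step $j_*$ use adjunction. At a step $j_!$ we have $\caK|_{O_l}=j_!j^*\caK$, and $j_!$ is fully faithful.
\end{proof}

In particular, $\caQ_{V,\Sigma}$ is independent of the chain, up to a unique isomorphism that is the identity on $V$. We also obtain the following morphisms of mixed Hodge structures.
\begin{enumerate}[label=(\alph*)]
\item A morphism $f\colon Y'\to Y$ with $f(V')\subset V$ and $f(\Sigma')\subset\Sigma$ induces a pull-back $\rH^*(V\bc\Sigma)\to\rH^*(V'\bc\Sigma')$.
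\item There is a cup product $\rH^*(V\bc\Sigma)\otimes\rH^*(V\bc\Sigma')\to\rH^*(V\bc\Sigma\cup\Sigma')$.
\item If $\Sigma\cup\Sigma'=Y\setminus V$, the cup product and the trace give a pairing $\rH^k(V\bc\Sigma)\otimes\rH^{2N-k}(V\bc\Sigma')\to\Q(-N)$. It is perfect if $\Sigma'=\Sigma^c$, because Verdier duality interchanges $j_!$ and $j_*$.
\end{enumerate}

A \emph{model} of $V$ is a projective birational morphism $\pi\colon\caX\to Y$ that is an isomorphism over $V$, with $\caX$ smooth and $D=\caX\setminus V$ a simple normal crossing divisor. A component $E$ of $D$ \emph{lies over} a subset of $Y$ if the generic point of its \emph{centre} $\pi(E)$ belongs to that subset. Let $D_\Sigma$ be the union of the components that lie over $\Sigma$.

The model is \emph{adapted} to $\Sigma$ if, for some chain as above, each $\pi^{-1}(Y\setminus O_l)$ is a union of components of $D$. Adapted models exist by resolution of singularities. A model that dominates an adapted one is adapted, and on an adapted model $\pi^{-1}(\Sigma)\subset D_\Sigma$.

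\begin{lem}\label{lem:model}
On an adapted model, $\rH^*(V\bc\Sigma)=\rH^*(\caX\setminus D_{\Sigma^c},D_\Sigma)$. In particular its Hodge types $(a,b)$ satisfy $a,b\le N$.
\end{lem}
\begin{proof}
The functor $\pi_*$ commutes with $j_!$ and $j_*$, so the extensions may be made on $\caX$. There we apply $j_!$ across the components of $D_\Sigma$ and $j_*$ across the others. The order does not matter, by the K\"unneth formula in local coordinates. The bound on Hodge types holds for every pair of varieties of dimension at most $N$, by \cite[8.2.4]{Deligne} and the long exact sequence of the pair.
\end{proof}

\subsection{Adding a small set to the boundary condition}
Now let $Y=X\times(\P^1)^k$ and $U=X\times\square^k$.

\begin{prop}\label{prop:lift}
Let $\Sigma$ be a boundary condition for a dense open subset $V\subset U\setminus B$, and let $T\subsetneq U$ be closed of size at most $h$. Assume that there is an open set $O\subset U$ with
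\[
 O\cap\Sigma=\emptyset,\qquad O\cap V=O\setminus B,\qquad T\setminus O\subset\Sigma .
\]
Let $\iota\colon\rH^*(V\setminus T\bc\Sigma\cup T)\to\rH^*(V\bc\Sigma)$ be the transpose of the pull-back $\rH^*(V\bc\Sigma^c)\to\rH^*(V\setminus T\bc\Sigma^c\setminus T)$. Then the kernel and cokernel of $\iota$ have only Hodge types $(a,b)$ with $a,b\le h$.
\end{prop}
\begin{proof}
Choose a chain that passes through $U$. Then $\caQ_{V,\Sigma}=\mathsf E\caK$, where $\caK=\caQ_{V,\Sigma}|_U$ and $\mathsf E$ is a composition of functors $j_!$ and $j_*$. If $j$ is the inclusion of $U\setminus T$ in $U$, then $\caQ_{V\setminus T,\Sigma\cup T}=\mathsf Ej_!j^*\caK$. The Verdier dual of $\mathsf Ej_!j^*\caK\to\mathsf E\caK$ is the identity on $V\setminus T$, so it gives the pull-back by Lemma \ref{lem:universal}. Hence this morphism induces $\iota$. Its cone is $\mathsf E(\caK|_T)$.

The stalks of $\caK$ on $T\setminus O$ are zero. On $O$, the complex $\caK$ is the direct image of the constant sheaf on $O\setminus B$. Partition $T\cap O$ into smooth connected locally closed subsets $T'$, each contained in the interior of a face. If this face has codimension $l$, then $\dim T'\le h-l$, and $\caK|_{T'}$ is an iterated extension of objects $\Q_{T'}(-c)[-c]$ with $0\le c\le l$.

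So $\mathsf E(\caK|_T)$ is an iterated extension of objects $\mathsf Eu_!\Q_{T'}(-c)[-c]$ with $\dim T'+c\le h$, where $u\colon T'\to U$ is the inclusion. Now $\mathsf Eu_!\Q_{T'}$ is of the form $\caQ_{T',\Sigma'}$ on the closure of $T'$ in $Y$. Lemma \ref{lem:model} bounds its Hodge types by $\dim T'$, and the result follows.
\end{proof}

\section{Spaces of differential forms}\label{sec:forms}

\subsection{Logarithmic forms with boundary conditions}
We use a variant of the slowly increasing and rapidly decreasing forms of \cite[\S4]{BGP2}. On a model, take local coordinates with $|z_j|<1/2$ and $D=\{z_1\cdots z_k=0\}$. A \emph{logarithmic form} \cite{BuLog} is a combination of wedge products of the forms $dz_j/z_j$ for $j\le k$, the forms $dz_j$ for $j>k$, and their conjugates. Its coefficients are finite sums
\[
 f=\sum_\alpha f_\alpha\prod_{j\le k}(\log|z_j|)^{\alpha_j},\qquad f_\alpha\text{ smooth}.
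\]
A form on $V$ is called logarithmic if it is so on some model.

We say that the form \emph{vanishes along} $E=\{z_1=0\}$ if its coefficients tend to zero at the points of a dense open subset of $E$. Suppose that this holds, and replace each $f_\alpha$ by $f_\alpha(0,z_2,\dots)$. The result is a polynomial in $\log|z_1|$ that tends to zero for general $(z_2,\dots)$, so it is zero. We may therefore take all the $f_\alpha$ to vanish on $E$. Then, locally, $|f|\le C|z_1|\,\mathsf L$, where $\mathsf L$ is a power of $\prod_{j\le k}|\log|z_j||$.

It follows that the forms vanishing along $E$ are a differential ideal. If a form vanishes along every component of $D$, its coefficients are $O(|z_1\cdots z_k|^{1/k}\,\mathsf L)$. A form of top degree with this property is integrable.

A logarithmic form \emph{vanishes along $\Sigma$} if, on an adapted model, it vanishes along each component of $D_\Sigma$. Since $\pi^{-1}(\Sigma)\subset D_\Sigma$, this property passes to dominating models and is preserved by the pull-backs (a).

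We will need cut-off functions. Let $R\subsetneq Y$ be the common zero set of sections $\varsigma_j$ of a hermitian line bundle, and put $u_R=\log\sum_j\|\varsigma_j\|^2$. This is a logarithmic function on $Y\setminus R$, as one sees on a model where the $\varsigma_j$ generate an invertible ideal. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\chi_\nu=\chi(u_R+\nu)$ has compact support in $Y\setminus R$ and tends to $1$ there. By dominated convergence,
\begin{equation}\label{eq:cutoff}
 \lim_{\nu\to\infty}\int d\chi_\nu\wedge\beta=0\quad\text{whenever $du_R\wedge\beta$ is integrable.}
\end{equation}
Taking $R=Y\setminus V$, we see that $\int_Vd\beta=0$ if $\beta$ vanishes along $Y\setminus V$.

\begin{prop}\label{prop:forms}
On an adapted model, the logarithmic forms vanishing along $\Sigma$ compute $\rH^*(V\bc\Sigma)_\C$. Conjugation, pull-back, cup product and trace are given by conjugation, pull-back, wedge product and integration of forms. A closed form in $F^c$ has its class in $F^c$.
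\end{prop}
\begin{proof}
These forms are the sections of a complex of fine sheaves on $\caX$. Outside $D_\Sigma$ it is the direct image of $\C_V$ \cite{BuLog}. We claim that it is acyclic at the points of a component $\{z_1=0\}$ of $D_\Sigma$. Let $m_t(z)=(tz_1,z_2,\dots)$ and $\xi=z_1\partial_{z_1}+\bar z_1\partial_{\bar z_1}$, and consider
\[
 \omega\longmapsto\int_0^1m_t^*(\xi\lrcorner\,\omega)\,\frac{dt}t .
\]
Since the $f_\alpha$ vanish on $z_1=0$, the functions $\int_0^1f_\alpha(m_tz)(\log t)^a\,dt/t$ are smooth and vanish there. Vanishing along the other components is preserved, by dominated convergence. By Cartan's formula the operator is a contracting homotopy. So the complex represents the extension used in Lemma \ref{lem:model}.

The statement on conjugation is clear, and those on pull-backs and products follow from the uniqueness in Lemma \ref{lem:universal}. For $\Sigma=Y\setminus V$, integration kills exact forms and agrees with the trace on forms with compact support in $V$.

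The Hodge filtration is induced by the stupid filtration of the subcomplex $\Omega^*_\caX(\log D)(-D_\Sigma)$ \cite[\S3.2]{BGP2}. So each class in $F^c$ has a representative in $F^c$. It follows that a closed form in $F^c$ pairs to zero with $F^{N-c+1}\rH^*(V\bc\Sigma^c)$. By duality its class is in $F^c$.
\end{proof}

\subsection{Vanishing and lifting}
Let again $Y=X\times(\P^1)^k$.

\begin{lem}\label{lem:vanish}
Let $V\subset Y\setminus B$ be smooth, irreducible and locally closed, and let $\omega$ be a logarithmic form on $V$. Let $E$ be a boundary component of a model of $V$, with centre $C\subset Y$. Then $\omega$ vanishes along $E$ in each of the following cases.
\begin{enumerate}
\item Near a general point of $C$, the form $\omega$ comes from a smooth form on $Y$ whose pull-back to $C$ is zero.
\item $E$ lies over a closed subset of $U$ of size at most $h$. Near a general point of $C$, the form $\omega$ comes from a form on $Y$ with logarithmic singularities along $B$, which has degree greater than $2h$ or belongs to $F^{h+1}$.
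\end{enumerate}
\end{lem}
\begin{proof}
In case (i), near a general point of $E=\{z_1=0\}$ the form is smooth and pulls back to zero on $E$. So it lies in the ideal generated by $z_1$, $\bar z_1$, $dz_1$ and $d\bar z_1$, all of which vanish along $E$.

In case (ii), suppose that $C$ is contained in exactly $l$ of the $B_j$. Then $\dim C\le h-l$. Locally $\omega$ is a sum of terms $\mu\wedge\beta$. Here $\mu$ is a monomial in $\log|t_j|$, $\ell_j$ and $\bar\ell_j$ for those $l$ indices, and $\beta$ is smooth, of degree greater than $2(h-l)$ or in $F^{h-l+1}$. The argument of (i) applies to $\beta$.
\end{proof}

For example, $\ell_j$, $\bar\ell_j$ and $\varphi_j$ vanish along $A_j$.

\begin{cor}\label{cor:lift}
In the situation of Proposition \ref{prop:lift}, let $c>h$. Let $\omega\in F^c$ be a closed logarithmic form on $V$ that vanishes along $\Sigma$ and represents a Tate class of level $c$. Assume that, as a form on $O$, it has logarithmic singularities along $B$. Then $\omega$ vanishes along $\Sigma\cup T$, and it represents a Tate class of level $c$ in $\rH^*(V\setminus T\bc\Sigma\cup T)$. This class depends only on the class of $\omega$ in $\rH^*(V\bc\Sigma)_\C$.
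\end{cor}
\begin{proof}
Vanishing along $T\setminus\Sigma\subset O$ follows from Lemma \ref{lem:vanish}(ii). The duality pairings are given by integration, so $\iota$ sends the class of $\omega$ to the class of $\omega$. Now apply Proposition \ref{prop:lift} and Lemma \ref{lem:tate}.
\end{proof}

\subsection{Residues}
The next lemma is essentially due to Burgos \cite{BuGreen}. We include a proof in the form that we need.

\begin{lem}\label{lem:residue}
Let $O\subset Y$ be Zariski open, and let $T\subset O$ be closed of codimension at least $c\ge1$. Let $\beta$ be a smooth form on $O\setminus T$ that is logarithmic on a dense open subset $V$. Let $\omega$ run over the smooth forms with compact support in $O$.
\begin{enumerate}
\item If $\deg\beta\le2c-1$, then $\beta$ is locally integrable on $O$.
\item If $\deg\beta\le2c-2$, then $\int_Vd(\beta\wedge\omega)=0$.
\item If $\beta$ is closed of degree $2c-1$, then $\int_Vd(\beta\wedge\omega)=\int_R\omega$ for a cycle $R$ with complex coefficients supported on $T$.
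\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\deg(\beta\wedge\omega)\ge2\dim Y-1$, that $\deg\omega\ge2(\dim Y-c)$, and that $\omega$ pulls back to zero on the smooth locus of $T$. Then $\beta\wedge\omega$ vanishes along every boundary component. Indeed, over $Y\setminus O$ the form $\omega$ is zero, over $T$ Lemma \ref{lem:vanish}(i) applies to $\omega$, and over $O\setminus T$ it applies to $\beta\wedge\omega$. This proves (i) and (ii).

In case (iii) it shows that $\int d(\beta\wedge\omega)$ depends only on the pull-back of $\omega$ to the smooth locus of $T$. This functional also kills exact forms. Let $T'$ be the union of the singular locus of $T$ and its components of codimension greater than $c$. On a connected oriented manifold, a compactly supported top form with integral zero has a compactly supported primitive. So the formula holds, for a suitable $R$, when $\omega$ is supported away from $T'$.

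For arbitrary $\omega$, use \eqref{eq:cutoff} with the function $u$ of the closure of $T'$. The form $du\wedge\beta\wedge\omega$ is integrable, by the argument above: $\omega$ vanishes along the components over $T'$, and $du\wedge\omega$ along those over $T\setminus T'$.
\end{proof}

The cycle $R$ is the residue of $\beta$, as in \eqref{eq:res}. It represents the image of the class of $\beta$ in $\rH^{2c}_T(O)$.

We need the lemma with parameters. Let $\Pi$ be an oriented interval or triangle. Let $\Phi$ be a form of degree $2c-1$ on $V\times\Pi$ that is polynomial in the parameters, with coefficients as in the lemma. Assume that its restrictions to the fibres $V\times\{x\}$ are closed and all have residue $R$. Splitting $d$ into its parts along $V$ and along $\Pi$, we get
\begin{equation}\label{eq:stokes}
 \int_{V\times\Pi}d(\Phi\wedge\omega)=\int_{V\times\partial\Pi}\Phi\wedge\omega+\int_{R\times\Pi}\omega
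\end{equation}
for every smooth $\omega$ with compact support in $O\times\Pi$.

\section{Main construction}\label{sec:main}

We return to a complementary pair and the notation of \S\ref{sec:arch}. Put
\[
 V_0=Y\setminus(A\cup B),\quad V=V_0\setminus(|Z|\cup|W|),\quad B'=\bigcup_{j\le n}B_j,\quad B''=\bigcup_{j>n}B_j .
\]
The letter $I$ denotes a subset of $\{1,\dots,2r\}$ with $r$ elements, and $J$ its complement. Let $\ell_I$ be the product of the $\ell_j$, $j\in I$, in increasing order. Define the sign $\epsilon(I)$ by $\ell_I\wedge\ell_J=\epsilon(I)\,\ell_1\wedge\dots\wedge\ell_{2r}$.

\subsection{The framed mixed Hodge structure}
Consider the boundary conditions
\begin{align*}
 \Sigma_{Z,J}&=A_J\cup|W|\cup\big(B'\setminus(A\cup|Z|)\big),\\
 \Sigma_{W,I}&=A_I\cup|Z|\cup\big(B''\setminus(A\cup|W|)\big).
\end{align*}
Their union is $Y\setminus V$.

\begin{thm}\label{thm:classes}
The form $\eta_Z\wedge\ell_J$ vanishes along $\Sigma_{Z,J}$. It represents a Tate class $z_J$ of level $p+r$ in $\rH^{2p+r-1}(V\bc\Sigma_{Z,J})$, which does not depend on the choice of $\eta_Z$. Likewise, $\eta_W\wedge\ell_I$ represents a canonical Tate class $w_I$ of level $q+r$ in $\rH^{2q+r-1}(V\bc\Sigma_{W,I})$.
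\end{thm}
\begin{proof}
The class of $\ell_j$ in $\rH^1(V_0\bc A_j)$ is the pull-back of a rational generator of $\rH^1(\mathbb G_m,\{1\})=\Q(-1)$. Hence $\ell_J$ represents a Tate class of level $r$ in $\rH^r(V_0\bc A_J)$. The set $S$ has size at most $r-1$. By Corollary \ref{cor:lift}, with $T=S$ and $O=U$, the form $\ell_J$ represents a Tate class in $\rH^r(V_0\setminus S\bc A_J\cup S)$.

Pull this class back to $V_1=V_0\setminus|Z|$. The class $\cl(Z)$ pulls back to $\rH^{2p-1}(V_1\bc B'\setminus(A\cup|Z|))$. Their cup product is a Tate class of level $p+r$ in $\rH^{2p+r-1}(V_1\bc\Sigma_1)$, where
\[
 \Sigma_1=A_J\cup S\cup\big(B'\setminus(A\cup|Z|)\big).
\]
It is represented by $\eta_Z\wedge\ell_J\in F^{p+r}$.

Finally take $T=|W|$, of size at most $p+r-1$, and $O=U\setminus(|Z|\cup B')$. We have $O\cap\Sigma_1=\emptyset$, $O\cap V_1=O\setminus B$ and $T\setminus O\subset\Sigma_1$, and $\eta_Z$ is smooth on $O$. Since $V_1\setminus T=V$ and $\Sigma_1\cup T=\Sigma_{Z,J}$, Corollary \ref{cor:lift} gives the statement for $Z$. The case of $W$ is symmetric.
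\end{proof}

Put
\[
 K_I=\rH^{2p+r-1}(V\bc\Sigma_{Z,J})(p+r),\qquad K_I'=\rH^{2q+r-1}(V\bc\Sigma_{W,I})(q+r).
\]
By \eqref{eq:numerical}, the degrees add up to $2N$ and the twists to $N+r+1$. So we have a morphism of mixed Hodge structures
\[
 K'_I\otimes K_I\longrightarrow\Q(r+1),\qquad \langle y,x\rangle_I=(-1)^r\epsilon(I)\int_Vy\wedge x .
\]
Let $M_I$ and $M'_I$ be the quotients of $K_I$ and $K'_I$ by the kernels of this pairing. We frame $K_I$ and $M_I$ by $z_J$ and $\langle w_I,\cdot\,\rangle_I$.

\begin{df}\label{def:M}
Let $M_{Z,W}=\bigoplus_IM_I$. Pair it with $\bigoplus_IM'_I$ by
\[
 \langle y,x\rangle=\binom{2r}{r}^{-1}\sum_I\langle y_I,x_I\rangle_I .
\]
The framing of $M_{Z,W}$ is given by $e=(z_J)_I$ and $e^\vee=\langle(w_I)_I,\cdot\,\rangle$.
\end{df}

\begin{proof}[Proof of the Main Theorem, parts (i) and (ii)]
Part (i) follows from Lemmas \ref{lem:universal} and \ref{lem:model} and Theorem \ref{thm:classes}.

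Interchanging the two blocks of coordinates identifies the summands of $M_{W,Z}$ with the $M'_I$. We multiply each identification by the sign that comes from reordering the factors of $\ell_I$. Then the class $e$ of $M_{W,Z}$ becomes $(w_I)_I$, and the pairing of Definition \ref{def:M} is the required perfect pairing. When $Z$ and $W$ are interchanged, the block permutation contributes $(-1)^{nm}$, the exchange of $I$ and $J$ contributes $(-1)^r$, and commuting the two forms contributes $(-1)^{r-1}$. The product is $(-1)^{n+1}$, because $n\equiv m\pmod 2$.
\end{proof}

\subsection{Convergence}
The following lemma covers all the integrals in the computation of the height.

\begin{lem}\label{lem:conv}
Let $a\in\{\eta_Z,\bar\eta_Z,g_Z,\theta_Z\}$ and $a'\in\{\eta_W,\bar\eta_W,g_W,\theta_W\}$. Let $\mu=\mu_1\wedge\dots\wedge\mu_{2r}$ with $\mu_j\in\{\ell_j,\bar\ell_j,\varphi_j\}$.
\begin{enumerate}
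\item Let $\beta_0$ be a form on $Y$ with logarithmic singularities along $A\cup B$, and let $\beta_1$ be a logarithmic form on $V$ that extends smoothly to $U\setminus S$. If $\deg(\mu\wedge\beta_0)\ge2r-1$, then $a\wedge a'\wedge\mu\wedge\beta_0\wedge\beta_1$ is integrable on $V$.
\item The form $\mu$ is integrable on $S$. If $\deg\mu\ge2r-1$, then $a\wedge\mu$ is integrable on $|W|$ and $a'\wedge\mu$ is integrable on $|Z|$.
\end{enumerate}
In each case the form is assumed to have top degree.
\end{lem}
\begin{proof}
We check, by Lemma \ref{lem:vanish} and \eqref{eq:sizes}, that the form vanishes along every boundary component $E$. If $E$ lies over $A$, one of the $\mu_j$ vanishes along $E$. So assume that $E$ lies over $U$.

(i) If $E$ lies over $S$, then $\mu\wedge\beta_0$ vanishes along $E$, since its degree exceeds $2(r-1)$. If $E$ lies over $|W|\setminus S$, the product of the factors other than $a'$ has logarithmic singularities only along $B$ near a general point of the centre. Its degree is at least $2N-2q+1>2(p+r-1)$, so it vanishes along $E$. The case of $|Z|\setminus S$ is symmetric. In the remaining case $E$ lies over $B'$ or $B''$, away from both cycles, and $a$ or $a'$ vanishes along $E$.

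(ii) Take a component of $|W|$, of dimension $h=p+r-1$, and a model of a smooth dense open subset of it that avoids $B\cup S$. If $E$ lies over $S$, then $\mu$ vanishes along $E$ as before. Otherwise $a$ is smooth near a general point of the centre $C$. Suppose that $C$ is contained in exactly $l$ of the $B_j$. Then $\dim C\le h-\max(l,1)$. Removing the $l$ corresponding factors $\mu_j$ leaves a smooth form of degree at least $2h-l>2\dim C$, which vanishes along $E$. The same proof works for $|Z|$. Its last step, with no factor $a$, works for $S$.
\end{proof}

\subsection{The height}
Let $\Delta=\{0\le s\le s'\le1\}$, oriented by $ds\wedge ds'$. Its boundary is $\gamma_d-\gamma_1-\gamma_0$, where
\[
 \gamma_d=\{s=s'\},\qquad\gamma_1=\{s'=1\},\qquad\gamma_0=\{s=0\}
\]
are oriented by the increasing parameter. Let $\Lambda_I$ be the closed form $\lambda_1\wedge\dots\wedge\lambda_{2r}$ on $V_0\times\Delta$ in which $\lambda_j=\lambda_j(s')$ for $j\in I$ and $\lambda_j=\lambda_j(s)$ for $j\in J$. On $\gamma_d$ it restricts to $\Lambda$. Define
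\begin{equation}\label{eq:kappa}
 \kappa_I=\int_{(Z\cdot W)\times\Delta}\Lambda_I,\qquad
 \varrho=\int_{V_0}\theta_Z\wedge\theta_W\wedge\ell_1\wedge\dots\wedge\ell_{2r}.
\end{equation}
The form $\theta_Z\wedge\theta_W$ is real and closed, and it vanishes along $B\setminus A$. The class of $\ell_j$ in $\rH^1(V_0\bc A_j)$ is real. Hence $\varrho$ is real, and it does not change if $\ell_j$ is replaced by $c_j\ell_j+(1-c_j)\bar\ell_j$ with $c_j$ constant.

\begin{thm}\label{thm:period}
For every $I$,
\[
 \langle w_I,\bar z_J\rangle_I=i\,\langle Z,W\rangle_{\Arch}+\tfrac12\varrho+\kappa_I .
\]
In particular $\Ht_1(M_I)=\langle Z,W\rangle_{\Arch}+\im\kappa_I$.
\end{thm}
\begin{proof}
We omit the wedge signs, and write $G=G_Z(s)$, $\Theta=\Theta_Z(s)$, $G'=G_W(s')$ and $\Theta'=\Theta_W(s')$.

\emph{Step 1: a Green form for $Z\cdot W$.} Blowing up the scheme-theoretic intersection of the closures of $|Z|$ and $|W|$ separates their strict transforms, and does not modify $U\setminus S$. Resolve the singularities of this blow-up. On the result choose a smooth function $\sigma$ equal to $0$ near the strict transform of $|Z|$ and to $1$ near that of $|W|$. Following \cite{BuGreen}, put
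\begin{equation}\label{eq:Psi}
 \Psi=d\big((1-\sigma)G\big)\,G'+\sigma G\Theta'=\Theta G'-d(\sigma GG').
\end{equation}
The first expression shows that $\Psi$ is smooth on $(U\setminus S)\times\Delta$. The second shows that $d\Psi=\Theta\Theta'$.

On a fibre over $\Delta$, the form $\Psi$ is $-d\sigma\,\eta\,\eta'$, where $\eta$ and $\eta'$ are closed forms with residues $Z$ and $W$. This is the Mayer--Vietoris representative of the cup product
\[
 \rH^{2p}_{|Z|}(U)\otimes\rH^{2q}_{|W|}(U)\longrightarrow\rH^{2p+2q}_S(U);
\]
see \cite{BuGreen}. Cycle classes with supports are multiplicative, so its residue is $Z\cdot W$.

\emph{Step 2: three Stokes formulas.} We claim that, for each side $\gamma$ of $\Delta$,
\begin{align}
 \int_{V\times\gamma}d(\sigma GG'\Lambda_I)&=\int_{V\times\partial\gamma}\sigma GG'\Lambda_I-\int_{W\times\gamma}G\Lambda_I,\label{eq:S1}\\
 \int_{V\times\gamma}d\big((1-\sigma)GG'\Lambda_I\big)&=\int_{V\times\partial\gamma}(1-\sigma)GG'\Lambda_I+\int_{Z\times\gamma}G'\Lambda_I,\label{eq:S2}
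\end{align}
and that
\begin{equation}\label{eq:S3}
 \int_{V\times\Delta}\Theta\Theta'\Lambda_I=\int_{V\times\partial\Delta}\Psi\Lambda_I+\kappa_I .
\end{equation}

Let $u_0$ be the function $u_{A\cup B}$ formed with the canonical section of $\mathcal O(A+B)$. Let $u_1=u_{\overline S}$, where $\overline S$ is the closure of $S$. For \eqref{eq:S1}, form the cut-off functions $\chi_\nu$ with $u_0+u_1$, and apply \eqref{eq:stokes} on $O=V_0\setminus S$ to $\Phi=G'$ and $\omega=\chi_\nu\sigma G\Lambda_I$. For \eqref{eq:S2}, do the same with $\Phi=G$ and $\omega=\chi_\nu(1-\sigma)G'\Lambda_I$. For \eqref{eq:S3}, form $\chi_\nu$ with $u_0$, and apply \eqref{eq:stokes} on $O=V_0$ to $\Phi=\Psi$ and $\omega=\chi_\nu\Lambda_I$.

To let $\nu\to\infty$, we need the integrability of all the terms in the three formulas, and of the forms required in \eqref{eq:cutoff}. Over a side or a vertex, the coefficients $\mu$ of $\Lambda_I$ have degree at least $2r-1$. So Lemma \ref{lem:conv} applies, with $\beta_0\in\{1,du_0\}$ and with $\beta_1$ built from $\sigma$, $d\sigma$ and $du_1$. Over $\Delta$ there are three terms. In $\Theta\Theta'\Lambda_I$ we have $\deg\mu=2r$. In $du_0\,\Psi\Lambda_I$ we have $\deg\mu\ge2r-2$ and $\beta_0=du_0$. The third term is $\kappa_I$. The lemma applies to all three, which proves the claim.

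\emph{Step 3: the sides of the triangle.} For a side $\gamma$ put
\begin{align*}
 Q(\gamma)&=\int_{W\times\gamma}G\Lambda_I+\int_{V\times\gamma}\Theta G'\Lambda_I,\\
 Q'(\gamma)&=\int_{Z\times\gamma}G'\Lambda_I+\int_{V\times\gamma}G\Theta'\Lambda_I .
\end{align*}
Adding \eqref{eq:S1} and \eqref{eq:S2} gives
\begin{equation}\label{eq:QQ}
 Q(\gamma)-Q'(\gamma)=\int_{V\times\partial\gamma}GG'\Lambda_I .
\end{equation}
At the vertex $(1,1)$ the integrand belongs to $F^{p+q+2r}$, and it is zero because $p+q+2r>N$. By conjugation it is also zero at $(0,0)$. At $(0,1)$ its integral is
\[
 \epsilon(I)\int_V\bar\eta_Z\,\eta_W\,\ell_I\,\bar\ell_J=-\langle w_I,\bar z_J\rangle_I .
\]

On $\gamma_1$ we have $\Theta'=0$, and $G'\Lambda_I$ is a multiple of $\eta_W\ell_I\in F^{q+r}$. Since $\dim|Z|=q+r-1$, we get $Q'(\gamma_1)=0$. On $\gamma_0$ we have $\Theta=0$, and $G\Lambda_I$ is a multiple of $\bar\eta_Z\bar\ell_J$, which pulls back to zero on $|W|$ for the same reason. With \eqref{eq:QQ} and Definition \ref{def:arch} we obtain
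\[
 Q(\gamma_0)=0,\qquad Q(\gamma_1)=\langle w_I,\bar z_J\rangle_I,\qquad Q(\gamma_d)=Q'(\gamma_d)=i\,\langle Z,W\rangle_{\Arch}.
\]

By \eqref{eq:Psi} and \eqref{eq:S1},
\[
 \int_{V\times\gamma}\Psi\Lambda_I=Q(\gamma)-\int_{V\times\partial\gamma}\sigma GG'\Lambda_I .
\]
The vertex terms cancel in the sum over $\partial\Delta$. Since $\Theta\Theta'=-ds\,ds'\,\theta_Z\theta_W$, the left side of \eqref{eq:S3} is $-\varrho/2$. Thus \eqref{eq:S3} reads
\[
 -\tfrac12\varrho=Q(\gamma_d)-Q(\gamma_1)-Q(\gamma_0)+\kappa_I ,
\]
which is the theorem.
\end{proof}

\begin{lem}\label{lem:sum}
$\sum_I\kappa_I=0$.
\end{lem}
\begin{proof}
Only the part of $\Lambda_I$ that contains $ds\wedge ds'$ contributes to $\kappa_I$. It is a sum over $j\in I$ and $k\in J$. In the term $(I,j,k)$, the $j$-th factor is $\varphi_j\,ds'$, the $k$-th factor is $\varphi_k\,ds$, and the other factors contain neither $ds$ nor $ds'$. Let $I'=(I\setminus\{j\})\cup\{k\}$. The term $(I',k,j)$ is the same except that $ds$ and $ds'$ have changed places. So these two terms cancel.
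\end{proof}

\begin{proof}[Proof of the Main Theorem, part (iii)]
Average Theorem \ref{thm:period} over $I$. By Lemma \ref{lem:sum},
\[
 \langle e^\vee,\bar e\rangle=i\,\langle Z,W\rangle_{\Arch}+\tfrac12\varrho .
\]
Since $\varrho$ is real, the imaginary part is $\langle Z,W\rangle_{\Arch}$.
\end{proof}

\section{Comparison of heights}\label{sec:comparison}

In this section $n=m=r\ge1$ and $I=\{1,\dots,n\}$.

\subsection{The heights of Burgos Gil, Goswami and Pearlstein}

\begin{prop}\label{prop:old}
The framed mixed Hodge structure $H_{Z,W}$ of \cite[\S5.3]{BGP2} satisfies $\Ht_k(H_{Z,W})=(-1)^n\Ht_k(M_I)$ for $k=1,2$.
\end{prop}
\begin{proof}
The variety $\caX_{Z,W}$ of \cite[\S5.2]{BGP2} is a model of $V$ on which the preimages of the closures of $|Z|$ and $|W|$ are divisors. So it is adapted to $\Sigma_{Z,J}$. The structure $H_{Z,W}$ is the cohomology of the complement of some boundary components, relative to the remaining ones. Each of the remaining ones lies over $A_J$, or lies over $|W|$, or is the strict transform of a component of $B'$. All of them therefore belong to $D_{\Sigma_{Z,J}}$. This gives a morphism $K_I\to H_{Z,W}$, induced by the identity on forms.

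The framing of $H_{Z,W}$ is given by $(-1)^n\eta_Z\wedge\ell_J$ and by the functional $x\mapsto(-1)^n\int\eta_W\wedge\ell_I\wedge x$. The two signs cancel in the heights. The framing of $K_I$ is given by $\eta_Z\wedge\ell_J$ and by the same functional, since $\epsilon(I)=1$. Finally, $K_I$ and $M_I$ have the same heights.
\end{proof}

The next result is proved for $\Ht_1$ in \cite[\S5.3]{BGP2}. We need it for both heights.

\begin{prop}\label{prop:zero}
If $p,q>d$, then $\Ht_1(M_I)=\Ht_2(M_I)=0$.
\end{prop}
\begin{proof}
We first work on $Y_1=X\times(\P^1)^n$, with $V_Z=Y_1\setminus(A\cup B\cup|Z|)$. Put
\[
 x=\cl(Z)\in\rH^{2p-1}\big(V_Z\bc B\setminus(A\cup|Z|)\big)_\C .
\]
Here $|Z|$ has size at most $d+n-p<n$. By Corollary \ref{cor:lift}, $\ell_I$ represents a Tate class $l$ of level $n$ in $\rH^n(V_Z\bc A\cup|Z|)$. The cup product of two classes in these groups has compact support in $V_Z$. We denote its image in $\rH^{2p+n-1}(Y_1)$ by a dot. Define $x'$ and $l'$ in the same way for $W$.

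On $Y$ we have $z_J=x\cup l'$ and $w_I=x'\cup l$. For classes $y$ and $y'$ in the groups that contain $x$ and $l'$,
\begin{equation}\label{eq:factor}
 \langle w_I,y\cup y'\rangle_I=\pm\int_Y(y\cdot l)\cup(x'\cdot y').
\end{equation}
The class $x\cdot l$ has type $(p+n,p+n)$ in a pure Hodge structure of weight $2p+n-1$, so it is zero. Likewise $x'\cdot l'=0$. Since $\delta z_J=\delta x\cup l'+x\cup\delta l'$, formula \eqref{eq:factor} gives $\Ht_2(M_I)=0$.

Next, $\bar x\cdot l=(\bar x-x)\cdot l$ is the class of $-\theta_Z\wedge\ell_I$. This class is purely imaginary, as one sees by computing the product on $Y_1\setminus(A\cup B)$, where the class of $\ell_I$ is real. In the same way $x'\cdot\bar l'=\overline{\bar x'\cdot l'}$ is purely imaginary. By \eqref{eq:factor}, the number $\langle w_I,\bar z_J\rangle_I$ is real.
\end{proof}

\subsection{Cycles of degree two}
For non-zero rational functions $f,g$ on a complex curve put
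\[
 \alpha(f,g)=\log|f|\,d\log|g|-\log|g|\,d\log|f| .
\]
Let $*$ be the Hodge operator on $1$-forms, so that $*dz=-i\,dz$.

\begin{prop}\label{prop:two}
If $n=m=2$, then
\[
 \im\kappa_I=\frac1{12\pi^4}\int_{Z\cdot W}\alpha(t_1,t_2)\wedge*\alpha(t_3,t_4).
\]
If moreover $X$ is a curve and $p=q=2$, then $\langle Z,W\rangle_{\Arch}=-\im\kappa_I$.
\end{prop}
\begin{proof}
The form $a_{jk}=\varphi_j\,d\varphi_k-\varphi_k\,d\varphi_j=-\pi^{-2}\alpha(t_j,t_k)$ is real. Since $\ell_j=\partial\varphi_j$ and $\bar\ell_j=-\bar\partial\varphi_j$, the part of $\lambda_j(s)\wedge\lambda_k(s)$ that contains $ds$ is $ds\wedge b_{jk}(s)$, where on the curve $S$
\[
 b_{jk}(s)=s\,a_{jk}^{1,0}-(1-s)\,a_{jk}^{0,1}=\big(s-\tfrac12\big)a_{jk}+\tfrac i2\,{*a_{jk}} .
\]
So the integrand of $\kappa_I$ is $ds\wedge ds'\wedge b_{12}(s')\wedge b_{34}(s)$. Its imaginary part is $\frac12(s'-s)\,ds\wedge ds'\wedge a_{12}\wedge*a_{34}$, and the integral of $s'-s$ over $\Delta$ is $1/6$. The last assertion follows from Theorem \ref{thm:period} and Proposition \ref{prop:zero}.
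\end{proof}

From now on $X=\P^1$, with coordinate $z$. The real regulator of a cycle in $Z^2(\P^1,2)_{00}$ vanishes, because $\rH^1(\P^1)=0$. We write $\Gamma(f,g)\subset\P^1\times\square^2$ for the graph of $(f,g)$, and $(\beta,\beta')=\int_{\P^1}\beta\wedge*\beta'$.

\begin{ex}\label{ex:trilog}
For $0<|a|\le1$ let
\[
 Z_a=\Gamma\left((az)^2,\Big(\frac{1-az}{1+az}\Big)^2\right).
\]
Each of the two functions equals $1$ at the zero and the pole of the other. So $Z_a$ meets no proper face. It is therefore a refined cycle, and $(Z_1,Z_a)$ is a complementary pair, also for $a=1$. We claim that
\begin{equation}\label{eq:trilog}
 \langle Z_1,Z_a\rangle_{\Arch}=-\frac8{\pi^3}\big(P_3(a)-P_3(-a)\big),
\end{equation}
where $P_3$ is the single-valued trilogarithm
\[
 P_3(a)=\re\big(\Li_3(a)-\log|a|\Li_2(a)+\tfrac13\log^2|a|\Li_1(a)\big).
\]

Let $P_2$ be the Bloch--Wigner function. It satisfies $dP_2=*\alpha(z,1-z)$, so on $Z_a$
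\[
 *\alpha(t_1,t_2)=4\,d\big(P_2(az)-P_2(-az)\big).
\]
The power series of $\Li_2$ and the identity $P_2(1/\bar z)=P_2(z)$ give
\[
 P_2(e^{x+i\vartheta})=\sum_{k\ge1}\frac{\sin k\vartheta}{k^2}\,v(kx),\qquad v(x)=(1+|x|)e^{-|x|}.
\]
Since $v-v''=2e^{-|x|}$, integration by parts gives
\[
 \int_\R\big(v'(x)v'(x+y)+v(x)v(x+y)\big)\,dx=(3+3|y|+y^2)e^{-|y|}.
\]
Write $a=e^{y+i\omega}$. By Parseval's identity in $\vartheta$,
\[
 \big(dP_2(z),dP_2(az)\big)=\pi\sum_{k\ge1}\frac{\cos k\omega}{k^3}\,(3+3k|y|+k^2y^2)e^{-k|y|}=3\pi P_3(a).
\]
The integral in Proposition \ref{prop:two} is thus $96\pi\big(P_3(a)-P_3(-a)\big)$, which proves \eqref{eq:trilog}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The formula follows from Theorem \ref{thm:period} and Proposition \ref{prop:old}. For $n=1$ we have $\kappa_I=-\frac12\int_{Z\cdot W}\varphi_1\varphi_2$, which is real. For the last statement take $Z=Z_1$ in Example \ref{ex:trilog}. Both heights vanish by Propositions \ref{prop:old} and \ref{prop:zero}, and $P_3(1)-P_3(-1)=\frac74\zeta(3)$.
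\end{proof}

\subsection{The second height and biextensions}\label{sec:nogo}
Let $T$ be the variety of tuples $(a_1,b_1,\dots,a_4,b_4)$ of distinct points of $\mathbb A^1$, and put $f_j=(z-a_j)/(z-b_j)$. For $j\ne k$ let
\[
 f=\frac{f_j}{f_j(b_k)},\qquad g=\frac{f_k}{f_k(b_j)},\qquad h=\frac{z-a_j}{z-a_k},\qquad c=f(a_k)=g(a_j).
\]
The number $c$ is a cross-ratio of four distinct points, so $c\ne0,1,\infty$. Consider the curves $C=\{t_2=c\}$ and $C'=\{(t_1-1)(t_2-1)=1-c\}$ in $\square^2$, and put
\[
 Z_{jk}=\Gamma(f,g)-\Gamma(h,c)+\{a_k\}\times C-\{a_k\}\times C' .
\]

No component of $Z_{jk}$ meets the face $t_2=\infty$ or a face of codimension two. The table lists the intersections of the four terms with the other faces, each identified with $\P^1\times\square$.
\[
\begin{array}{c|cccc}
 &\Gamma(f,g)&-\Gamma(h,c)&\{a_k\}\times C&-\{a_k\}\times C'\\ \hline
 t_1=0&(a_j,c)&-(a_j,c)&(a_k,c)&-(a_k,c)\\
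 t_1=\infty&0&-(a_k,c)&(a_k,c)&0\\
 t_2=0&(a_k,c)&0&0&-(a_k,c)
\end{array}
\]
Each row adds up to zero, so $Z_{jk}$ is a refined cycle. Over $\P^1\setminus\{a_j,a_k\}$ its support has finite fibres and meets no proper face. Hence $(Z_{12},Z_{34})$ is a complementary pair. This is the family of Theorem \ref{thm:B}.

\begin{prop}\label{prop:cubic}
The function
\[
 \langle Z_{12},Z_{34}\rangle_{\Arch}+\langle Z_{13},Z_{42}\rangle_{\Arch}+\langle Z_{14},Z_{23}\rangle_{\Arch}
\]
on $T$ is a non-zero homogeneous cubic polynomial in the $28$ functions $\log|x-y|$, where $\{x,y\}$ runs over the pairs of marked points.
\end{prop}
\begin{proof}
Consider the real divisor of degree zero
\[
 \tau_{jk}=\log|f_j(a_k)|\,[a_k]-\log|f_j(b_k)|\,[b_k]-\log|f_k(a_j)|\,[a_j]+\log|f_k(b_j)|\,[b_j]
\]
and its potential $u_{jk}=\sum_x\tau_{jk}(x)\log|z-x|$. Expanding the constants in $f$ and $g$, we find
\[
 \alpha_{jk}\coloneqq\alpha(f,g)-\alpha(h,c)=\alpha(f_j,f_k)-du_{jk}.
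\]
As currents, $d{*\alpha}(f_j,f_k)$ and $d{*du_{jk}}$ both equal $2\pi\tau_{jk}$. Hence $d{*\alpha_{jk}}=0$.

The forms with indices $12$ and those with indices $34$ have disjoint singular sets, so we may integrate by parts. This gives $(\alpha_{12},du_{34})=(du_{12},\alpha_{34})=0$, and
\[
 \big(\alpha(f_1,f_2),\alpha(f_3,f_4)\big)=(\alpha_{12},\alpha_{34})-2\pi E_{12,34},
\]
where
\[
 E_{12,34}=\sum_{x,y}\tau_{12}(x)\,\tau_{34}(y)\log|x-y| .
\]
On a component of $Z_{12}\cdot Z_{34}$ that lies over a point of $\P^1$, either $(t_1,t_2)$ or $(t_3,t_4)$ is constant. Such components do not contribute to the integral in Proposition \ref{prop:two}. Therefore
\[
 \langle Z_{12},Z_{34}\rangle_{\Arch}=-\frac{(\alpha_{12},\alpha_{34})}{12\pi^4}.
\]

Evaluated on a tangent vector, the forms $\alpha(f_j,f_k)$ are the $2\times2$ minors of a $2\times4$ matrix. By the Pl\"ucker relation, the sum of $\alpha(f_1,f_2)\wedge*\alpha(f_3,f_4)$ over the cyclic permutations of $(2,3,4)$ is zero. So the function in the statement is
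\[
 -\frac1{6\pi^3}\,(E_{12,34}+E_{13,42}+E_{14,23}),
\]
a homogeneous cubic polynomial in the $\log|x-y|$. The monomial
\[
 \log|a_1-a_2|\,\log|a_2-a_3|\,\log|a_3-a_4|
\]
has coefficient $-1$ in $E_{12,34}$. It does not occur in the other two sums, since each of their monomials has a factor that joins a point of index $1$ to a point of index $3$ or $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that a framed variation on a dense open subset of $T$ has second height equal to a non-zero multiple of $\langle Z_{12},Z_{34}\rangle_{\Arch}$. Shrink the open subset so that it is stable under the cyclic permutations of the indices $(2,3,4)$, and take the direct sum of the three pull-backs of the variation. By Proposition \ref{prop:cubic}, its second height is a polynomial of degree three in the functions $\log|x-y|$. The $28$ units $x-y$ are pairwise non-proportional linear forms, so they are multiplicatively independent modulo constants. This contradicts Proposition \ref{prop:rigid}. The statement about variations with at most three weights now follows from \eqref{eq:three}.
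\end{proof}

\begin{thebibliography}{BGP24}

\bibitem[And92]{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[BD21]{BD}
F.~Brown and C.~Dupont, \emph{Single-valued integration and double copy}, J. Reine Angew. Math. \textbf{775} (2021), 145--196.

\bibitem[Bur94a]{BuLog}
J.~I. Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio Math. \textbf{92} (1994), 61--86.

\bibitem[Bur94b]{BuGreen}
J.~I. Burgos, \emph{Green forms and their product}, Duke Math. J. \textbf{75} (1994), 529--574.

\bibitem[BG19]{BG}
J.~I. Burgos~Gil and S.~Goswami, \emph{Higher arithmetic intersection theory}, Adv. Math. \textbf{346} (2019), 569--664.

\bibitem[BGP22]{BGP1}
J.~I. Burgos~Gil, S.~Goswami and G.~Pearlstein, \emph{Height pairing on higher cycles and mixed Hodge structures}, Proc. London Math. Soc. (3) \textbf{125} (2022), 61--170.

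\bibitem[BGP24]{BGP2}
J.~I. Burgos~Gil, S.~Goswami and G.~Pearlstein, \emph{Height pairing on higher cycles and mixed Hodge structures II}, arXiv:2410.17167.

\bibitem[CKS86]{CKS}
E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[Del]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.

\bibitem[GZ01]{GZ}
A.~B. Goncharov and J.~Zhao, \emph{Grassmannian trilogarithms}, Compositio Math. \textbf{127} (2001), 83--108.

\bibitem[Hai90]{Hain}
R.~Hain, \emph{Biextensions and heights associated to curves of odd genus}, Duke Math. J. \textbf{61} (1990), 859--890.

\bibitem[Sai90]{Saito1}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai00]{Saito2}
M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000), 283--331.

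\end{thebibliography}

\end{document}
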